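\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktoc=page]{hyperref}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\vm}{\vec{m}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Open mirror symmetry for the quintic threefold]{Open mirror symmetry for the quintic threefold via Tyurin degenerations}
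\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define genus zero open Gromov-Witten invariants of a Calabi-Yau threefold with a Tyurin degeneration, by gluing relative stable maps along all but $h$ of their contact points. We prove that they are closed invariants of a Calabi-Yau $(3+h)$-fold. For the quintic we compute disk and annulus potentials in all degrees and winding numbers. The disk potential is the off-shell superpotential predicted from relative periods by Alim, Hecht, Jockers, Mayr, Mertens and Soroush. The annulus potential attached to a Lagrangian $S^1\times S^2$ is given by the Bergman kernel on the base of the mirror K3 fibration.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Historical background and motivation}

\subsubsection{Open mirror symmetry on a mirror curve}
A Lagrangian with first Betti number one contributes a variable $X$ to the open Gromov-Witten potentials. This \emph{open modulus} records the winding number of a boundary circle. For toric Calabi-Yau threefolds the dependence on $X$ is well understood. Aganagic and Vafa \cite{AV} predicted that the disk potential is an integral on the mirror curve. The Remodeling Conjecture \cite{BKMP}, proved in \cite{EO,FLZ}, adds that the annulus potential comes from the Bergman kernel of that curve, and that these two potentials generate all the others by topological recursion.

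Yu and Zong \cite{YZa} established the same picture for the compact pair $(\bP^1,\bR\bP^1)$, building on \cite{BNPT}. It was extended to footballs in \cite{LYZ}. All of these targets are either non-compact or not Calabi-Yau.

\subsubsection{Compact Calabi-Yau threefolds}
The case that motivates the subject is that of a compact Calabi-Yau threefold. Here the known mirror theorems concern real loci. Walcher's prediction \cite{Wal} for disks on the real quintic was proved by Pandharipande, Solomon and Walcher \cite{PSW}, and annuli were treated by Popa and Zinger \cite{PZ}. The Lagrangian in that case is $\bR\bP^3$, so there is no open modulus.

Predictions with an open modulus were made in \cite{JS,AHMM,AHJ}; see also \cite{AB,GHKK,LLY}. One takes a one-parameter family of divisors in the mirror quintic and expands a relative period in flat coordinates. The result is called an off-shell superpotential. Up to sign it produces the integers $20,320,2040,\dots$, which were proposed in \cite{AHJ} as numbers of disks in the quintic. The authors of \cite{AHJ} point out that their argument takes place in the B-model and that an A-model understanding is missing.

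In those papers the same numbers are related to a Calabi-Yau fourfold, following the open/closed duality of Mayr \cite{Mayr}. This duality is a theorem of Liu and Yu \cite{LY} for toric Calabi-Yau threefolds. It has versions for the real quintic \cite{AL} and for $\bP^1$ \cite{YZb}. To our knowledge, no count of curves in the quintic or in a degeneration of it has been shown to give the off-shell superpotential.

\subsubsection{Open invariants from a degeneration}
The equator of $\bP^1$ is the circle that collapses when a conic breaks into two lines. The analogous process for a Calabi-Yau threefold is a Tyurin degeneration \cite{Tyu}, in which the threefold breaks into two pieces $Y_+$ and $Y_-$ meeting along a K3 surface $D$. A circle bundle over $D$ collapses.

A closed curve in the threefold breaks into curves in $Y_+$ and $Y_-$ whose contact points with $D$ match. If $h$ contact points are left unmatched, the broken curve is a model for a surface with $h$ boundary circles, each winding around a fibre of the circle bundle. We define open invariants by counting such curves. The use of contact points in place of boundary circles goes back to \cite{LS,LLLZ}.

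Doran, Harder and Thompson \cite{DHT} conjectured that the mirror of a threefold with a Tyurin degeneration is fibred in K3 surfaces over $\bP^1$; see \cite{DKY} for results on periods. We show for the quintic that this $\bP^1$ plays the role of the mirror curve.

\subsection{Statement of the main results}
Let $\cX$ be the total space of a Tyurin degeneration. In Section \ref{sec:open} we define genus zero open invariants
\[
N_{\beta,\vm}(\gamma_1,\dots,\gamma_h),\qquad \beta\in H_2(\cX;\bZ),\quad \vm\in(\bZ_{\neq0})^h,\quad \gamma_j\in H^*(D).
\]
The $j$-th boundary circle has winding number $m_j$ and lies over a cycle dual to $\gamma_j$.

Let $\cX_h\to\bA^h$ be Jun Li's expanded degeneration. It is a Calabi-Yau $(3+h)$-fold with distinguished divisors $E_1,\dots,E_h$, and $\cX_1=\cX$. Put
\[
\sigma(m)=(-1)^{m-1}\sgn(m).
\]

\begin{theorem}[= Theorem \ref{thm:oc}]\label{thm:A}
For every Tyurin degeneration, every $h\geq1$, every $\beta\neq0$ and all $\alpha_1,\dots,\alpha_h\in H^{\mathrm{even}}(\cX)$,
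\[
\langle E_1\alpha_1,\dots,E_h\alpha_h\rangle^{\cX_h}_{\beta,\vm}
=\prod_{j=1}^h\sigma(m_j)\cdot N_{\beta,\vm}(\alpha_1|_D,\dots,\alpha_h|_D).
\]
The left side is a closed genus zero Gromov-Witten invariant.
\end{theorem}

The class of a vanishing Lagrangian sphere in $D$ does not extend to $\cX$. Proposition \ref{prop:sl2} nevertheless reduces its open invariants, for every $h$, to those in Theorem \ref{thm:A}.

Now degenerate the quintic to the union of a quartic and a hyperplane. Then $D$ is a quartic surface, with hyperplane class $H$, and we label the invariants by the degree $d$ in place of $\beta$. Let $\sh_n=\sum_{k=1}^n1/k$. The first periods of the mirror quintic and the mirror quartic are
\begin{equation}\label{eq:periods}
\begin{gathered}
I_0(q)=\sum_{d\geq0}\frac{(5d)!}{d!^5}q^d,\qquad
\varpi_0(\kappa)=\sum_{d\geq0}\frac{(4d)!}{d!^4}\kappa^d,\\
\varpi_1(\kappa)=\varpi_0(\kappa)\log\kappa+4\sum_{d\geq1}\frac{(4d)!}{d!^4}(\sh_{4d}-\sh_d)\kappa^d .
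\end{gathered}
\end{equation}
Set $\kappa=q(1+x)^5/x^4$ and define the open-closed mirror map by
\begin{equation}\label{eq:mirrormap}
\begin{aligned}
\log Q&=\log q+\frac{5}{I_0(q)}\sum_{d\geq1}\frac{(5d)!}{d!^5}(\sh_{5d}-\sh_d)q^d,\\
\log X&=\log x+\int_{-1}^x\Big(\frac{\varpi_0(\kappa)}{I_0(q)}-1\Big)\frac{dx}{x}.
\end{aligned}
\end{equation}

\begin{theorem}[= Theorem \ref{thm:disk} and Corollary \ref{cor:int}]\label{thm:B}
Under the mirror map,
\[
\sum_{d\geq0,\ m\neq0}|m|\,N_{d,m}(H)\,Q^dX^m=4\Big(\frac{\varpi_1(\kappa)}{\varpi_0(\kappa)}-\log(QX)\Big).
\]
The numbers $n_{d,m}$ defined by $\sigma(m)N_{d,m}(H)=\sum_{k\mid(d,m)}k^{-2}n_{d/k,m/k}$ are integers.
\end{theorem}

Up to normalization and signs, this is the superpotential of \cite{AHJ}; see Remark \ref{rmk:physics}.

\begin{theorem}[= Theorem \ref{thm:annulus}]\label{thm:C}
Let $\gamma,\delta\in H^2(D)$ with $\delta\cdot H=0$. Under the mirror map,
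\begin{multline*}
\sum_{d\geq0,\ m_1m_2\neq0}|m_1m_2|\,N_{d,(m_1,m_2)}(\gamma,\delta)\,Q^dX_1^{m_1}X_2^{m_2}\,\frac{dX_1dX_2}{X_1X_2}\\
=(\gamma\cdot\delta)\Big(\frac{dx_1dx_2}{(x_1-x_2)^2}-\frac{dX_1dX_2}{(X_1-X_2)^2}\Big).
\end{multline*}
\end{theorem}

If $\gamma=\delta$ is the class of a Lagrangian sphere in $D$, the boundary condition corresponds to a Lagrangian $S^1\times S^2$ in the quintic.

These results have two limitations. They are in genus zero. Also, our invariants are defined algebraically, and we do not compare them with moduli spaces of bordered pseudoholomorphic curves. In particular, the three-cycle that corresponds to the insertion $H$ is not Lagrangian. Theorem \ref{thm:B} gives the predicted numbers an enumerative meaning in the degenerate quintic, but it does not identify them with disk counts for a Lagrangian of Aganagic-Vafa type.

\subsection{Overview of the paper}
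Section \ref{sec:relative} contains the facts that we need about curves relative to a K3 surface. Section \ref{sec:open} defines the open invariants. Section \ref{sec:oc} proves Theorem \ref{thm:A}, by extending the method that van Garrel, Graber and Ruddat \cite{GGR} used for the log-local correspondence. Section \ref{sec:B} describes the mirror curve. Section \ref{sec:MS} realizes $\cX_h$ as a toric hypersurface and proves Theorems \ref{thm:B} and \ref{thm:C}. The appendix compares the first invariants with classical counts of lines.

\section{Gromov-Witten theory relative to a K3 surface}\label{sec:relative}

\subsection{Conventions and the degeneration formula}
We work over $\bC$, and cohomology has complex coefficients. All domain curves are connected of genus zero. Throughout, $D$ is a projective K3 surface.

Let $W$ be a smooth variety with a smooth divisor $\partial W$. By a \emph{relative moduli space} of $(W,\partial W)$ we mean the stack of stable log maps with a fixed curve class, $\ell$ ordered contact points of fixed positive orders, and possibly some interior markings. Its invariants agree with those of Jun Li \cite{Li02}, by \cite{AMW}.

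Consider a degeneration with smooth total space whose special fibre consists of two smooth components meeting transversally. The degeneration formula \cite{Li02,KLR} says that the virtual class of the general fibre specializes, after push-forward, to
\begin{equation}\label{eq:deg}
\sum_\Gamma\frac{\prod_e\mu_e}{|\Aut(\Gamma)|}\,\Delta^!\prod_v[\Mbar_v]^\vir .
\end{equation}
The sum is over decorated bipartite trees. A vertex $v$ carries a relative moduli space $\Mbar_v$ of one of the components, an edge $e$ carries a contact order $\mu_e$, and $\Delta^!$ imposes the diagonal of the double locus at every edge. The formula also holds relative to a horizontal divisor that is disjoint from the double locus.

As in \cite[Section 2]{GGR}, we use \eqref{eq:deg} as an identity of cycles for targets that are only quasi-projective. Our targets are projective over an affine base, and we take degrees only of classes with proper support.

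\subsection{Curves over a K3 surface}

\begin{lemma}\label{lem:vanish}
Let $p:W\to D$ be smooth and projective, and let $\partial W$ be a divisor that is smooth over $D$. If $p_*\beta\neq0$, then every relative moduli space $\Mbar$ of $(W,\partial W)$ of class $\beta$ has zero virtual class.
\end{lemma}

\begin{proof}
We use the factorization
\[
\Mbar\xrightarrow{\ u\ }\mathcal M\longrightarrow\Mbar_{0,n}(D,p_*\beta)
\]
of \cite[Section 4]{GGR}. The stack $\mathcal M$ is the base change of $\Mbar_{0,n}(D,p_*\beta)$ along a morphism $\nu$ from a stack of log curves to a smooth stack of curves, and
\[
[\mathcal M]^\vir=\nu^![\Mbar_{0,n}(D,p_*\beta)]^\vir .
\]
Relative to the stack of log curves, the obstruction theories of $\Mbar$ and $\mathcal M$ are given by the cohomology of the pull-backs of $T_W(-\log\partial W)$ and $T_D$ to the domain. The exact sequence of vector bundles
\[
0\to T_{W/D}(-\log\partial W)\to T_W(-\log\partial W)\to p^*T_D\to0
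\]
gives $u$ a perfect relative obstruction theory compatible with these two. By functoriality of virtual pull-back \cite[Section 4]{Man}, $[\Mbar]^\vir=u^![\mathcal M]^\vir$. (In \cite{GGR} a positivity hypothesis makes $u$ smooth. It is not needed here.)

Finally, $[\Mbar_{0,n}(D,p_*\beta)]^\vir$ is the flat pull-back of $[\Mbar_{0,0}(D,p_*\beta)]^\vir$. The latter class has dimension $-1$, so it is zero.
\end{proof}

Let $\bP_D=\bP(\mathcal N\oplus\cO)$ for a line bundle $\mathcal N$ on $D$, taken relative to its two natural sections. A \emph{cylinder} of degree $\mu$ is a degree $\mu$ cover of a fibre that is totally ramified over both sections.

\begin{lemma}\label{lem:tube}
Let $\Mbar$ be a relative moduli space of $\bP_D$ with $\ell\geq1$ contact points and no interior markings. Then $\ev_*[\Mbar]^\vir\in H_*(D^\ell)$ vanishes unless $\Mbar$ is the space of cylinders of some degree $\mu$. In that case it is $1/\mu$ times the diagonal of $D^2$.
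\end{lemma}

\begin{proof}
By Lemma \ref{lem:vanish} we may assume that the class is a multiple of the fibre. Then $\ell\geq2$, and $\ev$ factors through the small diagonal, which has dimension $2$. The virtual dimension is $\ell$, so the push-forward vanishes unless $\ell=2$. In that case $\Mbar$ is the space of cylinders, which is a $\bZ/\mu$-gerbe over $D$ of the expected dimension.
\end{proof}

\subsection{A relation for vanishing classes}

\begin{lemma}\label{lem:delta}
Let $\iota:D\to Y$ be an embedding in a smooth projective threefold, and let $\delta\in H^2(D)$ satisfy $\iota_*\delta=0$. For a relative moduli space $\Mbar$ of $(Y,D)$ with contact orders $\mu_1,\dots,\mu_\ell$, $\ell\geq1$, and no interior markings,
\[
\sum_{j=1}^\ell\mu_j\,\mathrm{pr}_j^*\delta\cap\ev_*[\Mbar]^\vir=0\quad\text{in }H_*(D^\ell).
\]
\end{lemma}

\begin{proof}
Add an interior marking with insertion $\iota_*\delta$. The resulting class in $H_*(D^\ell)$ is zero. We compute it again by degenerating $Y$ to the normal cone of $D$. The special fibre is $Y\cup_D\bP_D$, and the relative divisor specializes to the free section $D_\infty\subset\bP_D$. We extend $\iota_*\delta$ by pushing $\delta$ forward from the proper transform of $D\times\bA^1$. This extension restricts to $0$ on $Y$ and to $[D_\infty]\,p^*\delta$ on $\bP_D$.

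By Lemma \ref{lem:vanish}, every contributing vertex on $\bP_D$ has a fibre class. At the marked vertex we may therefore move $\delta$ to a contact point and remove the marking by the divisor equation for $[D_\infty]$. Lemma \ref{lem:tube} now shows that all vertices on $\bP_D$ are cylinders. So the tree has one vertex on $Y$, with moduli space $\Mbar$, and one cylinder for each contact point. The factor $1/\mu_j$ of the $j$-th cylinder cancels the factor of its edge. If the marking lies on the $j$-th cylinder, it contributes $\mu_j\,\mathrm{pr}_j^*\delta$. Summing over $j$ proves the lemma.
\end{proof}

This is a numerical form of Tyurin's principle \cite{Tyu} that restriction to an anticanonical K3 surface has Lagrangian image.

\section{Open Gromov-Witten theory of a Tyurin degeneration}\label{sec:open}

\subsection{Decorated graphs and open invariants}
Let $B\subset\bA^1$ be a Zariski neighbourhood of $0$. A \emph{Tyurin degeneration} is a projective morphism $t:\cX\to B$, smooth over $B\setminus\{0\}$, such that:
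\begin{itemize}
\item $\cX$ is a smooth fourfold with trivial canonical bundle;
\item the fibre over $0$ is a reduced union $Y_+\cup Y_-$ of two smooth threefolds that meet transversally in a K3 surface $D$.
\end{itemize}
By adjunction, $D$ is anticanonical in $Y_+$ and in $Y_-$.

\begin{defn}
Let $\beta\in H_2(\cX;\bZ)$ and $\vm\in(\bZ_{\neq0})^h$, with $h\geq1$. An \emph{open graph} of type $(\beta,\vm)$ is a nonempty tree with $h$ ordered legs and the following decorations.
\begin{enumerate}
\item Each vertex $v$ has a sign $\pm$ and an effective class $\beta_v\in H_2(Y_\pm;\bZ)$. The sum of these classes in $H_2(\cX;\bZ)$ is $\beta$.
\item Each edge $e$ joins vertices of opposite signs and has a weight $\mu_e\in\bZ_{>0}$.
\item The $j$-th leg has weight $|m_j|$ and is attached to a vertex of sign $\sgn(m_j)$.
\item The weights of the edges and legs at $v$ add up to $D\cdot\beta_v$.
\end{enumerate}
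\end{defn}

There are finitely many open graphs of each type, and none if $\beta=0$. A vertex $v$ with $\ell_v$ edges and legs determines a relative moduli space $\Mbar_v$ of $(Y_\pm,D)$ of virtual dimension $\ell_v$. Put $\zeta_v=\ev_*[\Mbar_v]^\vir\in H_*(D^{\ell_v})$. For an edge $e$, let $\Delta_e$ be the class of the diagonal in the two copies of $D$ that belong to $e$.

\begin{defn}\label{def:open}
For $\gamma_1,\dots,\gamma_h\in H^*(D)$, the \emph{open Gromov-Witten invariant} is
\[
N_{\beta,\vm}(\gamma_1,\dots,\gamma_h)=\sum_\Gamma\frac{\prod_e\mu_e}{|\Aut(\Gamma)|}\int_{\prod_v\zeta_v}\prod_e\Delta_e\prod_{j=1}^h\gamma_j .
\]
The sum is over open graphs of type $(\beta,\vm)$, and $\gamma_j$ is pulled back from the copy of $D$ that belongs to the $j$-th leg.
\end{defn}

Without legs, this would be the degeneration formula for the smooth fibre. A dimension count shows that the invariant vanishes unless
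\begin{equation}\label{eq:dim}
\sum_{j=1}^h(\deg\gamma_j-2)=0 .
\end{equation}
It also vanishes unless $Y_-\cdot\beta=\sum_jm_j$.

\begin{remark}
The following picture motivates the definition and is not used in the proofs. A nearby smooth fibre of $\cX$ contains a real hypersurface $M$, the unit circle bundle of $N_{D/Y_+}$. Cutting along $M$ and collapsing the circles gives $Y_+$ and $Y_-$. A contact point of order $k$ becomes a boundary circle that winds $k$ times around a fibre of $M$. Edges glue such circles in pairs, and legs leave them free.

The preimage in $M$ of a Lagrangian sphere $S\subset D$ is a Lagrangian in the smooth fibre. The insertion $[S]$ asks the boundary circle to lie on it. If $[S]\cdot c_1(N_{D/Y_+})=0$, this Lagrangian is $S^1\times S^2$.
\end{remark}

\subsection{Vanishing boundary conditions}
Call $\delta\in H^2(D)$ \emph{vanishing} if its push-forwards to $Y_+$ and $Y_-$ are both zero. Let $\pt\in H^4(D)$ be the class of a point.

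\begin{prop}\label{prop:sl2}
Let $\delta$ be a vanishing class.
\begin{enumerate}
\item For all $\gamma_1,\dots,\gamma_h\in H^*(D)$,
\[
\sum_{j=1}^hm_j\,N_{\beta,\vm}(\gamma_1,\dots,\delta\gamma_j,\dots,\gamma_h)=0 .
\]
\item For $h=2$ and $\gamma\in H^2(D)$,
\[
N_{\beta,\vm}(\gamma,\delta)=-\frac{m_1}{m_2}\,(\gamma\cdot\delta)\,N_{\beta,\vm}(\pt,1).
\]
\item If $c=\delta\cdot\delta\neq0$, then
\[
N_{\beta,\vm}(\delta,\dots,\delta)=N_{\beta,\vm}\Big(\frac1{m_1}-\frac{c\,m_1}{2}\pt,\ \dots,\ \frac1{m_h}-\frac{c\,m_h}{2}\pt\Big).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Fix an open graph. Apply Lemma \ref{lem:delta} at each vertex, multiply by the sign of that vertex, and add. The two terms from an edge cancel, because $(\delta\otimes1)\Delta_e=(1\otimes\delta)\Delta_e$. The terms from the legs give (1). Part (2) is the case $(\gamma_1,\gamma_2)=(\gamma,1)$.

For (3), identify the span of $1,\delta,\pt$ in the $j$-th slot with $\bC^3$ by the basis $(1/m_j,\ \delta,\ m_j\pt)$. Give the basis vectors the weights $-2,0,2$. For every $j$, multiplication by $m_j\delta$ becomes the operator
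\[
\mathsf e(a_-,a_0,a_+)=(0,\ a_-,\ ca_0).
\]
It is the raising operator of an irreducible representation of $\mathfrak{sl}_2$, with invariant quadratic form $ca_0^2-2a_-a_+$.

The functional $N_{\beta,\vm}$ on $(\bC^3)^{\otimes h}$ has weight zero by \eqref{eq:dim}, and $\mathsf e$ kills it by (1). It is therefore invariant under $\mathfrak{sl}_2$, and so under the diagonal action of $SO_3(\bC)$. The quadratic form takes the same nonzero value $c$ at $(0,1,0)$ and at $(1,0,-c/2)$. Hence these vectors lie in one orbit, which proves (3).
\end{proof}

\subsection{Generating functions for the quintic}\label{sec:quintic}
Let $y_0,\dots,y_4$ be coordinates on $\bP^4$, and let $f_4,f_5$ be general forms of degrees $4$ and $5$. Blow up $\bP^4\times\bA^1$ along $\{y_0=t=0\}$, and write $y_0=uw$ and $t=sw$. The proper transform of $\{y_0f_4=tf_5\}$ is
\[
\cX=\{uf_4=sf_5\}.
\]
By Bertini's theorem it is a Tyurin degeneration over a neighbourhood of $0$. Its general fibre is a quintic, and
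\begin{itemize}
\item $Y_+=\{s=0\}$ is the quartic threefold $\{f_4=0\}$;
\item $Y_-=\{w=0\}$ is the blow-up of $\bP^3=\{y_0=0\}$ along the curve $C=\{f_4=f_5=0\}$;
\item $D$ is the quartic surface $\{y_0=f_4=0\}$.
\end{itemize}
Both $H^2(Y_+)$ and $H^2(Y_-)$ restrict on $D$ to the multiples of the hyperplane class $H$. So $\delta$ is vanishing if and only if $\delta\cdot H=0$.

Let $N_{d,\vm}$ be the sum of $N_{\beta,\vm}$ over all $\beta$ with $H\cdot\beta=d$. The disk and annulus potentials are
\begin{align*}
F_{0,1}&=\sum_{d\geq0,\ m\neq0}\sgn(m)\,N_{d,m}(H)\,Q^dX^m,\\
F_{0,2}^{\gamma,\delta}&=\sum_{d\geq0,\ m_1m_2\neq0}\sgn(m_1m_2)\,N_{d,\vm}(\gamma,\delta)\,Q^dX_1^{m_1}X_2^{m_2}.
\end{align*}

\section{Open/closed correspondence}\label{sec:oc}

\subsection{Expanded degenerations}
We recall a construction from \cite{Li01}. Near a point of $D$ write $t=ab$, where $Y_-=\{a=0\}$ and $Y_+=\{b=0\}$. Pull $\cX$ back along the map $(t_1,\dots,t_h)\mapsto t_1\cdots t_h$. Let $\cX_h$ be the blow-up of the result along the ideals $(a,\,t_1\cdots t_j)$ for $1\leq j<h$.

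The variety $\cX_h$ is smooth with trivial canonical bundle. Over the chosen neighbourhood it is covered by $h$ charts. On the $i$-th chart the functions
\[
a_i=\frac{a}{t_1\cdots t_{i-1}},\qquad b_i=\frac{b}{t_{i+1}\cdots t_h}
\]
are regular and satisfy $a_ib_i=t_i$, and the charts are glued by $b_ia_{i+1}=1$. The fibre over the origin is a chain consisting of $Y_+$, then $h-1$ copies of $\bP_D$, then $Y_-$. The variable $t_i$ smooths the $i$-th double locus. The divisor $\{t_i=0\}$ has two components, and we let $E_i$ be the one that contains $Y_-$.

Consider stable maps to $\cX_h$ whose class pushes forward to $\beta\in H_2(\cX;\bZ)$ and has degree $m_i\neq0$ on $E_i$ for each $i$. Such a map lies in a fibre over $\bA^h$ and meets every $E_i$, so it lies over the origin. The moduli space is therefore proper. We denote its invariants by $\langle\cdots\rangle^{\cX_h}_{\beta,\vm}$. Classes on $\cX$ are pulled back to $\cX_h$ without change of notation.

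\subsection{The correspondence}

\begin{theorem}[Open/closed correspondence]\label{thm:oc}
For $\beta\neq0$, $\vm\in(\bZ_{\neq0})^h$ and $\alpha_1,\dots,\alpha_h\in H^{\mathrm{even}}(\cX)$,
\[
\langle E_1\alpha_1,\dots,E_h\alpha_h\rangle^{\cX_h}_{\beta,\vm}
=\prod_{i=1}^h\sigma(m_i)\cdot N_{\beta,\vm}(\alpha_1|_D,\dots,\alpha_h|_D).
\]
\end{theorem}

\begin{proof}
\emph{Step 1: a degeneration of $\cX_h$.}
Name the base coordinates of $\cX_{2h+1}$
\[
(\epsilon_0,t_1,\epsilon_1,\dots,t_h,\epsilon_h).
\]
The fibre over $\epsilon=(1,\dots,1)$ is $\cX_h$. The charts above show that the fibre over $\epsilon=0$ is a chain
\begin{equation}\label{eq:chain}
(Y_+\times\bA^h)\cup\Pi_1\cup\dots\cup\Pi_h\cup(Y_-\times\bA^h),
\end{equation}
glued along copies of $D\times\bA^h$.

Here $\Pi_i=\Pi\times\bA^{h-1}$, where $\Pi$ is the blow-up of $\bP_D\times\bA^1_{t_i}$ along one of the two sections over $t_i=0$. A fibre of $\Pi\to D$ is the blow-up of $\bP^1\times\bA^1$ at a point. Over $t_i=0$ this surface contains two $(-1)$-curves $e_+$ and $e_-$. The curve $e_\pm$ meets the relative divisor on the side of $Y_\pm$ transversally in one point, and does not meet the other relative divisor.

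The divisor $E_i$ extends to $\cX_{2h+1}$ as a component of $\{t_i=0\}$. In \eqref{eq:chain} it is empty to the left of $\Pi_i$ and equals $\{t_i=0\}$ to the right of $\Pi_i$. On $\Pi_i$ it is swept out by the curves $e_-$, so $E_i\cdot e_\pm=\pm1$.

Send $\epsilon_0,\dots,\epsilon_h$ to zero one at a time, and apply \eqref{eq:deg} each time. The closed invariant becomes a sum over trees $\Gamma$. Each vertex $v$ lies on a component of \eqref{eq:chain}, and has a class $\beta_v$, a number $\ell_v$ of contact points, and some of the $h$ markings.

\emph{Step 2: the directions of the base.}
Call $v$ \emph{$i$-special} if it carries the $i$-th marking or if $E_i\cdot\beta_v\neq0$. The second condition can hold only on $\Pi_i$. It does hold for at least one vertex, because $m_i\neq0$. Let $A_v\subset\bA^h$ be the intersection of the hyperplanes $\{t_i=0\}$ over all $i$ for which $v$ is $i$-special.

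A connected curve maps to a point of $\bA^h$, so there is a proper evaluation map $\Mbar_v\to D^{\ell_v}\times\bA^h$. Cap $[\Mbar_v]^\vir$ with the insertions at $v$, treating each $E_i$ as a Cartier divisor, and push forward. Since $E_i$ lies over $\{t_i=0\}$, we obtain a Borel-Moore class on $D^{\ell_v}\times A_v$. By the K\"unneth formula it has the form
\[
\zeta_v\times[A_v],\qquad \zeta_v\in H_*(D^{\ell_v}).
\]
Because $\Gamma$ is a tree, the diagonals of $\bA^h$ at the edges cut out transversally the small diagonal in $\prod_v\bA^h$. The contribution of $\Gamma$ is therefore
\begin{equation}\label{eq:contribution}
\frac{\prod_e\mu_e}{|\Aut(\Gamma)|}\Big(\int_{\prod_v\zeta_v}\prod_e\Delta_e\Big)\cdot\deg\prod_v[A_v],
\end{equation}
where the last product is taken in $\bA^h$ and is supported at the origin.

If for some $i$ there are two $i$-special vertices, this product has codimension greater than $h$ and vanishes. So we may assume that for each $i$ there is exactly one $i$-special vertex $v_i$. Then the last factor in \eqref{eq:contribution} is $1$. The vertex $v_i$ lies on $\Pi_i$, carries the $i$-th marking and no other, and satisfies $E_i\cdot\beta_{v_i}=m_i$.

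\emph{Step 3: the vertices.}
Let $v$ be different from all the $v_i$. Then $A_v=\bA^h$, and $\zeta_v$ may be computed by restricting to the point $(1,\dots,1)$. In genus zero this restriction is the class defined by the fibre over that point. On $Y_\pm\times\bA^h$ we obtain the class $\zeta_v$ of Section \ref{sec:open}. On $\Pi_i$ the fibre is $\bP_D$. By Lemma \ref{lem:tube}, $v$ is then a cylinder of some degree $\mu$ and contributes $1/\mu$ times the diagonal.

Now let $v=v_i$. The class $\zeta_v$ is computed on the fourfold $\Pi$. Apply Lemma \ref{lem:vanish} to the compactification of $\Pi$ in which $\bA^1$ is replaced by $\bP^1$. It shows that we may assume $\beta_v=k_+e_++k_-e_-$, where $k_+-k_-=m_i$. In particular $\ell_v\geq1$, and all evaluation maps to $D$ agree. The restriction of $\alpha_i$ to $\Pi$ is pulled back from $D$. By the divisor equation,
\[
\zeta_v=m_i\,\alpha_i|_D\cap\ev_*[\Mbar]^\vir,
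\]
where $\Mbar$ is the relative moduli space of $\Pi$ without the marking.

The virtual dimension of $\Mbar$ is $\ell_v+1$, and $\ev$ factors through the small diagonal, which has dimension $2$. So $\zeta_v=0$ unless $\ell_v=1$. In that case $\beta_v=ke_\pm$, where $k=|m_i|$ and the sign is that of $m_i$, and the contact order is $k$. A neighbourhood of $e_\pm$ in the fibre surface is the total space of $\cO_{\bP^1}(-1)$, with a fibre as relative divisor. The relative multiple cover formula (\cite[Proposition 5.2]{GPS}; see also \cite[Proposition 2.4]{GGR}) gives
\[
\ev_*[\Mbar]^\vir=\frac{(-1)^{k-1}}{k^2}[D].
\]
Together with the factor $k$ of its edge, the vertex $v_i$ thus contributes the insertion
\[
m_i\cdot k\cdot\frac{(-1)^{k-1}}{k^2}\,\alpha_i|_D=\sigma(m_i)\,\alpha_i|_D .
\]

\emph{Step 4: the graphs.}
The remaining trees consist of vertices on $Y_\pm\times\bA^h$, cylinders, and the univalent vertices $v_i$. Cylinders and the $v_i$ have class zero in $\cX$. Since $\beta\neq0$, there is a vertex on $Y_+\times\bA^h$ or on $Y_-\times\bA^h$. As the tree is connected, no two of the $v_i$ are joined by a chain of cylinders, even an empty one.

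Delete the cylinders. Each deletion removes a factor $1/\mu$ and an edge factor $\mu$. Now $v_i$ is joined to a vertex of sign $\sgn(m_i)$ by an edge of weight $|m_i|$. Replace $v_i$ and this edge by the $i$-th leg. This gives a bijection with the open graphs of type $(\beta,\vm)$, and it preserves automorphism groups. Comparing \eqref{eq:contribution} with Definition \ref{def:open} proves the theorem.
\end{proof}

\section{The mirror curve of the quintic}\label{sec:B}

\subsection{The K3 fibration}
An affine part of the mirror quintic is
\[
\{\eta\in(\bC^*)^5:\ \eta_1+\dots+\eta_5=1,\ \eta_1\cdots\eta_5=q\}.
\]
Define $x$ by $\eta_5=1/(1+x)$, and multiply $\eta_1,\dots,\eta_4$ by $(1+x)/x$. The fibre over $x$ becomes the mirror quartic
\[
\eta_1+\dots+\eta_4=1,\qquad\eta_1\cdots\eta_4=\kappa=q\,\frac{(1+x)^5}{x^4}.
\]
We call the $x$-line the \emph{mirror curve}.

The constant term in $x$ of $\varpi_0(\kappa)$ is $I_0(q)$. So the integral in \eqref{eq:mirrormap} lies in $q\,\bQ[x^{\pm1}][[q]]$, and the mirror map is invertible. We read $\log\kappa$ as $\log q+\log x+5\log(1+x^{-1})$, expanded in powers of $x^{-1}$. The B-model disk and annulus forms are
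\[
\omega_{0,1}=4\Big(\frac{\varpi_1(\kappa)}{\varpi_0(\kappa)}-\log(QX)\Big)\frac{dX}{X},\qquad
\tilde\omega_{0,2}=\frac{dx_1dx_2}{(x_1-x_2)^2}-\frac{dX_1dX_2}{(X_1-X_2)^2}.
\]
Since $dX/X=\varpi_0(\kappa)\,dx/(I_0x)$, the first term of $\omega_{0,1}$ is $4\varpi_1(\kappa)\,dx/(I_0x)$. Its integral is a normalized period of the mirror quintic relative to a K3 fibre.

\subsection{The mirror map in toric coordinates}
Put $\xi=1+x$, and for $d\geq0$ and $m\leq d$ put
\[
c_{d,m}=\frac{(5d-m)!}{d!^4\,(d-m)!}.
\]

\begin{lemma}\label{lem:map}
In $\bQ((\xi^{-1}))[[q]]$ we have
\begin{align}
I_0\,\xi\frac{\partial\log X}{\partial\xi}&=\frac{\xi}{x}\,\varpi_0(\kappa)=\sum_{d\geq0,\ m\leq d}c_{d,m}\,q^d\xi^m,\label{eq:dlog}\\
I_0\log\frac{X}{\xi}&=\sum_{d\geq0,\ 0\neq m\leq d}\frac{c_{d,m}}{m}\,q^d\xi^m-\sum_{d\geq1}c_{d,0}(\sh_{5d}-\sh_d)\,q^d.\label{eq:log}
\end{align}
\end{lemma}

\begin{proof}
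The first equality in \eqref{eq:dlog} follows from \eqref{eq:mirrormap}. The second follows from the binomial series:
\[
\sum_{m\leq d}c_{d,m}\xi^m=\frac{(4d)!}{d!^4}\,\xi^d(1-\xi^{-1})^{-4d-1}=\frac{(4d)!}{d!^4}\,\frac{\xi^{5d+1}}{x^{4d+1}}.
\]
Hence the two sides of \eqref{eq:log} have the same derivative, and it remains to compare their constant terms in $\xi$.

The series $\log(x/\xi)$ has no constant term. The coefficient of $q^d$ in $I_0\log(X/x)$ is a Laurent polynomial in $x$ that vanishes at $x=-1$. Its constant term in $\xi$ is the value of its polynomial part at $x=-1$, which is minus the value of its polar part there. The value of the polar part is
\[
\frac{(4d)!}{d!^4}\sum_{k=1}^{4d}\frac{(-1)^{k-1}}{k}\binom{5d}{4d-k}.
\]
The sum is the coefficient of $x^{4d}$ in $(1+x)^{5d}\log(1+x)$. This is the derivative of $\binom{n}{4d}$ with respect to $n$ at $n=5d$, namely $\binom{5d}{4d}(\sh_{5d}-\sh_d)$. So the constant term is $-c_{d,0}(\sh_{5d}-\sh_d)$, as required.
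\end{proof}

\section{Mirror symmetry}\label{sec:MS}

From now on $\cX$ is the degeneration of Section \ref{sec:quintic}.

\subsection{A compact toric model}
Let $[t_i:t_i']$ be coordinates on the $i$-th factor of $(\bP^1)^h$, and let $P_i$ be its hyperplane class. Start with $\bP^4\times(\bP^1)^h$. For $i=1,\dots,h$ in turn, blow up the intersection of $\{t_i=0\}$ with the proper transform of $\{y_0=0\}$. The result is a smooth projective toric variety $T_h$. Its Cox coordinates satisfy $y_0=uw_1\cdots w_h$ and $t_i=s_iw_i$, and their classes are as follows.
\[
\begin{array}{c|c|c|c|c}
y_1,\dots,y_4&u&w_i&s_i&t_i'\\\hline
H&U=H-\sum_iE_i&E_i&S_i=P_i-E_i&P_i
\end{array}
\]
Disjointness of divisors gives the relations
\begin{equation}\label{eq:SR}
P_iE_i=P_iS_i=0,\qquad US_i=0,\qquad S_iE_j=0\quad(i<j).
\end{equation}

The variety $T_h$ is also the blow-up along the ideals $(y_0,\,t_1\cdots t_j)$ for $1\leq j\leq h$. The last ideal pulls back to $\cO(-\sum E_i)$, so $U+\sum P_i$ is base point free. Hence so is the anticanonical class
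\[
A=5H+\sum_i(2P_i-E_i).
\]
Let $Z_h\in|A|$ be a general member. It is a smooth projective Calabi-Yau $(3+h)$-fold. Write $\langle\cdots\rangle^{Z_h}_{d,\vm}$ for the sum of its genus zero invariants over the classes of degree $d$ on $H$, degree $m_i$ on $E_i$ and degree $0$ on every $P_i$.

\begin{prop}\label{prop:compact}
Let $\vm\in(\bZ_{\neq0})^h$ with $(d,\sum m_i)\neq(0,0)$, and let $\alpha_1,\dots,\alpha_h$ be polynomials in $H$. Then
\[
\langle E_1\alpha_1,\dots,E_h\alpha_h\rangle^{Z_h}_{d,\vm}=\prod_{i=1}^h\sigma(m_i)\cdot N_{d,\vm}(\alpha_1,\dots,\alpha_h).
\]
\end{prop}

\begin{proof}
Consider the special member
\[
uf_4\prod_i(t_i')^2=f_5\prod_is_it_i'
\]
of $|A|$. Over $\bA^h$ it is the blow-up of $\{y_0f_4=t_1\cdots t_hf_5\}$ along the ideals $(y_0,\,t_1\cdots t_j)$. The blow-up with $j=h$ gives the pull-back of $\cX$. The others are isomorphisms away from the preimage of $D$, and near $D$ the form $y_0$ is a local equation of $Y_-$. So this member agrees with $\cX_h$ over a neighbourhood of the origin, with the same divisors $E_i$.

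The members of $|A|$ that are smooth along the fibre over the origin form a connected open set. It contains both the special member and $Z_h$. All curves in the given classes lie over the origin, so their moduli spaces are proper over this open set. By deformation invariance, the left side may be computed on $\cX_h$. The hypothesis on $(d,\vm)$ gives $\beta\neq0$, so Theorem \ref{thm:oc} applies.
\end{proof}

The class $\rho=H^2/4$ restricts to $\pt$ on $D$. Proposition \ref{prop:sl2}(3) now gives the invariants of the Lagrangian $S^1\times S^2$ with any number of boundary circles.

\begin{coro}
Let $\delta\cdot H=0$ and $\delta\cdot\delta=-2$, and let $(d,\vm)$ be as in Proposition \ref{prop:compact}. Then
\[
N_{d,\vm}(\delta,\dots,\delta)=\prod_{i=1}^h\sigma(m_i)\cdot\big\langle E_1(m_1^{-1}+m_1\rho),\dots,E_h(m_h^{-1}+m_h\rho)\big\rangle^{Z_h}_{d,\vm}.
\]
\end{coro}

\subsection{The $I$-function}
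For a divisor class $L$ and $n\in\bZ$, put
\[
(L)_n=\prod_{k\leq n}(L+kz)\Big/\prod_{k\leq0}(L+kz).
\]
With $n=\sum m_i$, define
\begin{equation}\label{eq:I}
I=q^{H/z}\prod_i\xi_i^{E_i/z}\sum_{d\geq0,\ n\leq d}q^d\,\frac{(A)_{5d-n}}{(H)_d^4\,(U)_{d-n}}\prod_i\frac{(-\xi_i)^{m_i}}{(E_i)_{m_i}(S_i)_{-m_i}}.
\end{equation}
Here $\vm$ runs over $\bZ^h$. As usual, the terms outside the Mori cone of $T_h$ vanish.

Givental's mirror theorem \cite{Giv} applies to $Z_h\subset T_h$. We use it on the face of the Mori cone where the nef classes $P_i$ vanish, and we change the sign of the Novikov variable of each $E_i$. It says the following. Write $I=I_0(1+\tau/z+O(z^{-2}))$, with $I_0$ a scalar and $\tau\in H^2(T_h)$. Then $I/I_0$ agrees with the small $J$-function of $Z_h$ at $\tau$ after pairing with any class from $T_h$.

By the first two relations in \eqref{eq:SR}, we may replace $S_i$ by $-E_i$ in any factor that multiplies $E_i$ or $S_i$. The last factors of \eqref{eq:I} then telescope:
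\begin{equation}\label{eq:telescope}
\frac{(-1)^m(E_i+mz)}{(E_i)_m(S_i)_{-m}}=E_i^{(m)},\qquad
E_i^{(m)}:=\begin{cases}E_i,&m\leq0,\\E_i-P_i,&m>0.\end{cases}
\end{equation}
So a term of \eqref{eq:I} in which $k$ of the $m_i$ are nonzero is $O(z^{-k})$. In particular the scalar $I_0$ is the series $I_0(q)$ of \eqref{eq:periods}.

Apart from the logarithms, the coefficient of $z^{-1}$ in $I$ is
\[
\sum_dc_{d,0}\,q^d\big(\sh_{5d}A-4\sh_dH-\sh_dU\big)+\sum_i\sum_{d,\ m\neq0}\frac{c_{d,m}}{m}\,q^d\xi_i^mE_i^{(m)}.
\]
Comparing with \eqref{eq:mirrormap} and \eqref{eq:log}, we find
\[
\tau=H\log Q+\sum_i\big(E_i\log X_i+r_iP_i\big).
\]
Here $X_i$ is the open mirror map at $x_i=\xi_i-1$, and $r_i$ is a series in $q$ and $\xi_i$ alone. The coefficient of $z^{-2}$ in the mirror theorem now reads
\begin{equation}\label{eq:J}
\begin{gathered}
\frac1{I_0}[z^{-2}]\int_{Z_h}I\alpha=\frac12\int_{Z_h}\tau^2\alpha+G_\alpha,\\
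G_\alpha:=\sum_{(d,\vm)\neq0}\langle\alpha\rangle^{Z_h}_{d,\vm}\,Q^d\prod_i(-X_i)^{m_i},
\end{gathered}
\end{equation}
for every $\alpha\in H^*(T_h)$.

Let $\theta_i=\xi_i\,\partial/\partial\xi_i$. Since $Q$ depends only on $q$, we have
\[
\theta_i=(\theta_i\log X_i)\,X_i\frac{\partial}{\partial X_i}.
\]
The factor $\theta_i\log X_i$ is invertible by \eqref{eq:dlog}.

\subsection{Mirror symmetry of disk invariants}

\begin{theorem}\label{thm:disk}
Under the mirror map \eqref{eq:mirrormap}, $dF_{0,1}=\omega_{0,1}$, where the differential is taken at fixed $Q$.
\end{theorem}

\begin{proof}
Take $h=1$, drop the index $i$, and apply $\theta$ to \eqref{eq:J} with $\alpha=EH$.

By \eqref{eq:SR}, $E^{(m)}E=E^2=-ES$ for every $m$. On $Z_1$ the class $ES$ is that of a quartic surface, which we again call $D$. On it we have $P=U=0$, $E=H$ and $A=4H$. The operator $z\theta$ multiplies the term $(d,m)$ of \eqref{eq:I} by $E+mz$. Use \eqref{eq:telescope} and put $k=d-m$. This gives
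\[
z\theta\int_{Z_1}I\,EH=-\int_DH\sum_{d\geq0}(q\xi)^{d+H/z}\frac{(4H)_{4d}}{(H)_d^4}\sum_{k\geq0}\frac{\xi^{-k}}{k!}\prod_{j=1}^k\Big(\frac{4H}{z}+4d+j\Big).
\]
The inner sum is $(1-\xi^{-1})^{-4H/z-4d-1}$. Since $\kappa=q\xi(1-\xi^{-1})^{-4}$, the right side equals
\[
-\frac{\xi}{x}\int_DH\sum_{d\geq0}\kappa^{d+H/z}\frac{(4H)_{4d}}{(H)_d^4}=-\frac4z\cdot\frac{\xi}{x}\,\varpi_1(\kappa).
\]
By \eqref{eq:dlog}, the derivative of the left side of \eqref{eq:J} is therefore
\[
-4\,(\theta\log X)\,\varpi_1(\kappa)/\varpi_0(\kappa).
\]

On the right side of \eqref{eq:J}, the relation $PE=0$ gives
\[
\theta\Big(\frac12\int_{Z_1}\tau^2EH\Big)=(\theta\log X)\int_{Z_1}\tau E^2H=-4\,(\theta\log X)\log(QX).
\]
After dividing by $\theta\log X$, we obtain
\[
X\frac{\partial G_{EH}}{\partial X}=-4\Big(\frac{\varpi_1(\kappa)}{\varpi_0(\kappa)}-\log(QX)\Big).
\]
Finally, $(-1)^m\sigma(m)=-\sgn(m)$. So Proposition \ref{prop:compact} says that the terms of $G_{EH}$ with $m\neq0$ add up to $-F_{0,1}$.
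\end{proof}

\begin{coro}\label{cor:int}
The numbers $n_{d,m}$ defined for $m\neq0$ by
\[
\sigma(m)N_{d,m}(H)=\sum_{k\mid(d,m)}k^{-2}\,n_{d/k,m/k}
\]
are integers.
\end{coro}

\begin{proof}
Let $\alpha$ be an integral class of degree four on a compact Calabi-Yau fourfold. The genus zero integrality theorem of Ionel and Parker \cite[Theorem 9.2]{IP} states that $\langle\alpha\rangle_\beta=\sum_{k\beta'=\beta}k^{-2}n_{\beta'}$ with $n_{\beta'}\in\bZ$. Apply it to $Z_1$ with $\alpha=EH$, sum over the classes of type $(d,m)$, and use Proposition \ref{prop:compact}.
\end{proof}

\begin{remark}\label{rmk:physics}
For $h=1$ and modulo $P$, the series \eqref{eq:I} is the Frobenius solution of the hypergeometric system with charge vectors
\[
(-5;1,1,1,1,1,0,0),\qquad(-1;1,0,0,0,0,1,-1).
\]
This is the system for relative periods in \cite[(3.18), (3.20)]{AHJ}. The functions $\log Q$ and $\log X$ are logarithmic solutions divided by $I_0$. By \eqref{eq:J}, $F_{0,1}$ is the part with nonzero winding in the instanton expansion of a double logarithmic solution divided by $I_0$. Up to normalization and signs, this is how the off-shell superpotential is defined there.
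\end{remark}

\subsection{Mirror symmetry of annulus invariants}

\begin{theorem}\label{thm:annulus}
Let $\gamma,\delta\in H^2(D)$ with $\delta\cdot H=0$. Under the mirror map,
\[
d_1d_2F_{0,2}^{\gamma,\delta}=(\gamma\cdot\delta)\,\tilde\omega_{0,2}.
\]
\end{theorem}

\begin{proof}
Take $h=2$. We work in $\bC[[q\xi_1,\ \xi_2/\xi_1,\ \xi_2^{-1}]]$, which the mirror map identifies with $\bC[[QX_1,\ X_2/X_1,\ X_2^{-1}]]$. Apply $\theta_1\theta_2$ to \eqref{eq:J} with $\alpha=E_1\rho$.

By \eqref{eq:SR}, $E_1^{(m)}E_1=E_1^2=-E_1S_1$ and $S_1E_2=0$. The class $E_1S_1P_2$ on $Z_2$ is that of a quartic surface. Hence
\begin{equation}\label{eq:numbers}
\int_{Z_2}E_1^2E_2\,\rho=0,\qquad\int_{Z_2}E_1^2P_2\,\rho=-1 .
\end{equation}
It follows that $\int_{Z_2}E_1^{(m_1)}E_2^{(m_2)}E_1\rho$ is $1$ if $m_2>0$ and is $0$ otherwise. By \eqref{eq:telescope} and \eqref{eq:dlog}, the mixed derivative of the left side of \eqref{eq:J} is
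\[
\frac1{I_0}\sum_{d\geq0,\ n\leq d}c_{d,n}\,q^d\xi_1^n\sum_{m_2>0}\Big(\frac{\xi_2}{\xi_1}\Big)^{m_2}=(\theta_1\log X_1)\,\frac{\xi_2}{\xi_1-\xi_2}.
\]
On the right side, \eqref{eq:numbers} gives
\[
\theta_1\theta_2\Big(\frac12\int_{Z_2}\tau^2E_1\rho\Big)=\int_{Z_2}(\theta_1\tau)(\theta_2\tau)E_1\rho=-(\theta_1\log X_1)\,\theta_2r_2 .
\]
After dividing by $\theta_1\log X_1$, we obtain
\[
\theta_2\Big(X_1\frac{\partial G_{E_1\rho}}{\partial X_1}\Big)=\theta_2\Big(r_2-\log\Big(1-\frac{\xi_2}{\xi_1}\Big)\Big).
\]
Write $\equiv$ for equality modulo series in $(Q,X_1)$ and series in $(Q,X_2)$. Since $\xi_1-\xi_2=x_1-x_2$, we conclude that
\begin{equation}\label{eq:annulus}
-X_1\frac{\partial G_{E_1\rho}}{\partial X_1}\equiv\log\Big(1-\frac{X_2}{X_1}\Big)+\log\frac{x_1-x_2}{X_1-X_2}.
\end{equation}
The first logarithm contains only monomials with $d=m_1+m_2=0$. The second contains only monomials with $d>0$.

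Suppose that $m_1m_2\neq0$ and $(d,m_1+m_2)\neq(0,0)$. The divisor equation and Proposition \ref{prop:compact} give
\[
m_2\langle E_1\rho\rangle^{Z_2}_{d,\vm}=\langle E_1\rho,E_2\rangle^{Z_2}_{d,\vm}=\sigma(m_1)\sigma(m_2)\,N_{d,\vm}(\pt,1).
\]
By Proposition \ref{prop:sl2}(2),
\[
\sgn(m_1m_2)\,N_{d,\vm}(\gamma,\delta)=-(\gamma\cdot\delta)\,(-1)^{m_1+m_2}\,m_1\langle E_1\rho\rangle^{Z_2}_{d,\vm}.
\]
If $d=m_1+m_2=0$, there are no open graphs, because a combination of $H$ and $Y_-$ is relatively ample on $\cX$. So \eqref{eq:annulus} gives
\[
F_{0,2}^{\gamma,\delta}\equiv(\gamma\cdot\delta)\log\frac{x_1-x_2}{X_1-X_2}.
\]
Applying $d_1d_2$ proves the theorem.
\end{proof}

\appendix
\section{Invariants of low degree}
The comparisons in this appendix are checks and are not used above. The mirror map begins with $\log Q=\log q+770q+\cdots$ and
\[
\log X=\log x+q\Big(24x-130-\frac{240}{x}-\frac{120}{x^2}-\frac{40}{x^3}-\frac6{x^4}\Big)+\cdots.
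\]
Also $\varpi_1/\varpi_0=\log\kappa+104\kappa+\cdots$.

In degree zero, Theorem \ref{thm:disk} gives $N_{0,-k}(H)=20(-1)^{k-1}/k^2$. These are the covers of the $20$ exceptional curves of $Y_-$ over a hyperplane section of $C$. In degree one it gives the following values.
\[
\begin{array}{c|ccccc}
m&1&-1&-2&-3&-4\\\hline
N_{1,m}(H)&320&2040&1460&520&80
\end{array}
\]
Three of them are quickly recognized.
\begin{itemize}
\item The lines on a quartic threefold sweep out a surface of degree $320$.
\item The points of a quartic surface at which a line has contact of order four form Salmon's flecnodal curve, of degree $80$.
\item The curve $C$ has degree $20$ and genus $51$. Its trisecant lines sweep out a surface of degree $1020$, which has multiplicity $102$ along $C$. So their fourth points of intersection with $D$ trace a curve of degree $4\cdot1020-102\cdot20=2040$.
\end{itemize}

For $a,b>0$, Theorem \ref{thm:annulus} gives
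\[
N_{1,(-a,-b)}(\gamma,\delta)=-(\gamma\cdot\delta)\cdot\begin{cases}120,&a+b=2,\\40,&a+b=3,\\6,&a+b=4.\end{cases}
\]
By Proposition \ref{prop:sl2}(2), this means that $N_{1,(-a,-1)}(\pt,1)$ equals $120$, $20$ and $2$ for $a=1,2,3$. At a general point of $D$, these are the numbers of chords of $C$ through the point, of tangent lines that meet $C$, and of asymptotic directions.

\end{document}
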